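\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{On the Non-Existence of an Itzykson--Zuber Formula for Real Wishart Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For complex Wishart correlation matrices, the Itzykson--Zuber formula gives the joint eigenvalue density as a determinant. No counterpart is known for real matrices. We prove that none exists. If the $p$ population eigenvalues are distinct, the real density cannot be built from arbitrary analytic functions of fewer than $p$ eigenvalues by algebraic operations and by solving finitely many algebraic differential equations, linear or not, of order below $p!-2$. We determine the least sufficient order for every population spectrum and every Dyson index, exactly except for an ambiguity of one for symmetric spectra. The proof computes the differential Galois group of the underlying group integral.
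\end{abstract}

\maketitle

Correlations between $p$ measured time series of length $n\ge p$ are commonly judged against a Gaussian model~\cite{Mui}. One draws a real ($\beta=1$) or complex ($\beta=2$) $p\times n$ matrix $W$ whose columns are independent with covariance $C$, and compares the data with the spectrum of $WW^\dagger$. Let $\Lambda_1,\ldots,\Lambda_p>0$ be the eigenvalues of $C$ and put $a_j=-\beta/(2\Lambda_j)$. The eigenvalues $x_1,\ldots,x_p$ of $WW^\dagger$ have the joint density
\begin{equation}
P_\beta(x)\sim\prod_{i<j}|x_i-x_j|^\beta\prod_{j}x_j^{\beta(n-p+1)/2-1}\,\Phi_\beta(a,x).
\label{jpdf}
\end{equation}
Reading $a$ and $x$ as diagonal matrices, the last factor is
\begin{equation}
\Phi_\beta(a,x)=\int\exp\left(\tr U^\dagger aUx\right)d\mu(U),
\label{phi}
\end{equation}
with the Haar measure on ${\rm O}(p)$ or ${\rm U}(p)$. It has a standard extension to all $\beta>0$, recalled below.

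For $\beta=2$, the integral is a determinant of exponentials divided by two Vandermonde determinants~\cite{HC,IZ}. For every even $\beta$, it is a finite sum of exponentials with rational coefficients~\cite{CV,BH}. For $\beta=1$, one has an infinite series of zonal polynomials~\cite{James}, a recursive integral of dimension $p(p-1)/2$~\cite{GK}, and contour integrals for special spectra~\cite{Mo,Wang,For}. Recher, Kieburg and Guhr~\cite{RKG} bypassed Eq.~\eqref{phi} by supersymmetry and reduced the real one--point density to twofold integrals. They attributed the lack of a formula for $\Phi_1$ to a structural obstacle. The same lack is noted in Ref.~\cite{BBP}, and again in the recent study~\cite{Res} of the Stokes constants of $\Phi_\beta$. To our knowledge, it has remained open whether a formula is impossible or has merely not been found.

This letter has three aims. The first is to prove that it is impossible, for a very wide notion of formula. The second is to decide for each population spectrum how complicated $\Phi_\beta$ is, which also identifies the tractable cases. The third is to show that the reduction to a fixed number of integrations, achieved in Ref.~\cite{RKG} for the one--point density, cannot be repeated for the joint density.

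What should count as a closed form? --- Failure of an elementary formula is not enough, since $\Phi_1$ is a Bessel function already for $p=2$. We fix $a$, take $p\ge2$ and regard $\Phi_\beta$ as a function of $x$. A \emph{differential field} is a field closed under all $\partial_i=\partial/\partial x_i$. Starting from the rational functions $K=\C(x_1,\ldots,x_p)$, we consider finite chains of differential fields of meromorphic functions on a domain in $\C^p$. Each step $F\subset F'$ is of one of two types:
\begin{itemize}
\item[(a)] $F'$ has transcendence degree at most $d$ over $F$.
\item[(b)] $F'$ is generated over $F$ by arbitrary functions that are all independent of one of the variables $x_i$.
\end{itemize}
The \emph{order} $d(\Phi)$ is the least $d$ for which such a chain reaches $\Phi$.

Steps~(a) include algebraic functions and, for $d\ge1$, exponentials and primitives. They include $f(g)$ whenever $g\in F$ and $f$ solves an algebraic differential equation of order at most $d$. Bessel, hypergeometric, elliptic and Painlev\'e functions are of this kind. They also include solutions of integrable linear systems over $F$ of rank at most $d$. Steps~(b) allow any kernel $f(x_i)$ and, for $p\ge3$, any kernel $f(x_i,x_j)$, however complicated. Determinants and Pfaffians of any size are field operations and cost nothing. Thus a formula of Itzykson--Zuber type has order zero. For integer $\beta$, the densities~\eqref{jpdf} have the same order as $\Phi_\beta$.

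Let the real vector $a$ have $r\ge2$ distinct entries with multiplicities $m_1,\ldots,m_r$, and put
\begin{equation}
N=\frac{p!}{m_1!\cdots m_r!}\,.
\end{equation}
We call $a$ \emph{symmetric} if the numbers $c-a_j$ are a rearrangement of the $a_j$ for some $c$.

\emph{Theorem 1.} For every $\beta>0$ and every such $a$:
\begin{itemize}
\item[(i)] If $\beta$ is an even integer, then $d(\Phi_\beta)=0$.
\item[(ii)] If $\beta$ is an odd integer and $r=2$, then $d(\Phi_\beta)=p-1$.
\item[(iii)] In all other cases $d(\Phi_\beta)=N-1$, except that for symmetric $a$ with $r\ge3$ we assert only $N-2\le d(\Phi_\beta)\le N-1$.
\end{itemize}

For the two real ensembles plotted in Ref.~\cite{RKG}, with $p=5$ and $p=10$, the orders are $119$ and $3\,628\,799$. Since $\Phi_\beta(a,x)=\Phi_\beta(x,a)$, the theorem also applies to the dependence on $a$ at fixed data, that is, to the likelihood of the population eigenvalues.

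Part~(i) follows from the known formulae~\cite{CV,BH}, with l'H\^opital's rule at coinciding $a_j$. For the other parts we use differential Galois theory. Its connection with the integrability of Calogero--Moser systems is due to Ref.~\cite{BEG}, and its use to exclude equations of lower order goes back to Refs.~\cite{Sin,NvdP}; see also Refs.~\cite{Nis,KS} for nonlinear equations. Recognizing a large group from a torus at infinity follows ideas of Ramis and Katz~\cite{vdPS,Katz}. Our treatment of steps~(b) adapts a counting idea of Hilbert and Ostrowski~\cite{Ost}.

We write $\theta=\beta/2$ and $x_{ij}=x_i-x_j$. Let $\cO$ be the set of the $N$ rearrangements $u$ of $a$, which we call states. They lie on a sphere about the origin and have equal coordinate sums. The transposition $s_{ij}$ acts on $\cO$ and on $\C^\cO$, and we put $D_i=\diag(u_i)_{u\in\cO}$. The Dunkl kernel $E_\theta(u,x)$ is the entire joint eigenfunction of the Dunkl operators with eigenvalues $u_i$ and value one at $x=0$. It is invariant under simultaneous permutations of $u$ and $x$. Hence $\psi_u=E_\theta(u,x)$ solves
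\begin{equation}
\partial_i\psi=A_i\psi,\qquad A_i=D_i+\theta\sum_{j\ne i}\frac{s_{ij}-1}{x_{ij}}\,.
\label{KZ}
\end{equation}
The operators $\partial_i-A_i$ commute. For $\beta=1,2$ one has
\begin{equation}
\Phi_\beta=\frac1N\sum_{u\in\cO}\psi_u ,
\label{sum}
\end{equation}
and this defines $\Phi_\beta$ for all $\beta>0$~\cite{Opd,dJ}.

We need the following facts from Picard--Vessiot theory~\cite{vdPS,Kol73}. Let $F\supset K$ be a differential field with constants $\C$, and let $Y$ be a fundamental matrix of Eq.~\eqref{KZ} in an extension with the same constants. The differential automorphisms of $F(Y)$ over $F$ act as $Y\mapsto Yg$. They form an algebraic subgroup of ${\rm GL}_N(\C)$, unique up to conjugation, which can only shrink when $F$ is enlarged. Its fixed field is $F$. Its closed subgroups correspond to the intermediate differential fields, and its dimension is the transcendence degree of $F(Y)$ over $F$. For $F=K$ we call this group $G$, its Lie algebra $\fg$, and we put $\fs=[\fg,\fg]$.

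\emph{Theorem 2.} If $\theta\notin\Z$, then $\fg$ acts irreducibly on $\C^\cO$. In case~(ii), $\fs\cong\fsl_p$. In case~(iii), $\fs=\fsl_N$, except that for symmetric $a$ with $r\ge3$ it may also be $\fsp_N$, or $\fso_N$ with $N>6$.

From now on $\theta\notin\Z$. We begin by constructing a convenient $Y$. Write $s_{ij}-1=\sigma_{ij}-\epsilon_{ij}$, where $\sigma_{ij}$ has zero diagonal and $\epsilon_{ij}$ is diagonal, with entry $\epsilon_{ij}(u)=1$ if $u_i\ne u_j$ and zero otherwise. We put $Y=HL$ with
\begin{equation}
L=\diag(L_u),\qquad L_u=e^{u\cdot x}\prod_{i<j}x_{ij}^{-\theta\epsilon_{ij}(u)}.
\end{equation}
Then Eq.~\eqref{KZ} becomes
\begin{equation}
\partial_iH=[D_i,H]+\theta\sum_{j\ne i}\frac{\sigma_{ij}H-[\epsilon_{ij},H]}{x_{ij}}\,.
\label{H}
\end{equation}
Let $\widehat K\supset K$ be the field of formal sums of homogeneous rational functions with degrees bounded above. Its constants are $\C$. We seek $H=1+H_1+H_2+\ldots$ with $H_m$ homogeneous of degree $-m$. Multiplying Eq.~\eqref{H} by $x_i$ and summing gives, with $D=\sum_ix_iD_i$,
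\begin{equation}
-mH_m=[D,H_{m+1}]+\theta\sum_{i<j}\left(\sigma_{ij}H_m-[\epsilon_{ij},H_m]\right).
\label{rec}
\end{equation}
The diagonal entries of $D$ are distinct. So this determines the off--diagonal part of $H_{m+1}$ from $H_m$, and the diagonal of $H_m$ from its off--diagonal part.

The resulting $H$ solves all of the equations~\eqref{H}. Indeed, put $Z_i=Y^{-1}(\partial_i-A_i)Y$ and $\cE=\sum_kx_k\partial_k$. Since the $\partial_k-A_k$ commute, Eq.~\eqref{rec} implies $\cE Z_i=-Z_i$. An off--diagonal entry of $Z_i$ has the form $fL_u/L_v$ with $f\in\widehat K$. Applying $\cE$ produces the unmatched leading term $(u-v)\cdot x\,fL_u/L_v$, so $f=0$. The diagonal entries must be homogeneous of degree $-1$, and in that degree both sides of Eq.~\eqref{H} have zero diagonal. Thus $Z_i=0$. We may therefore compute the entry $(v,u)$ of $H_{m+1}$ from Eq.~\eqref{H}, choosing $i$ with $v_i\ne u_i$. By induction, $H_m$ is a polynomial of degree $m$ in the $1/x_{kl}$.

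We take the entries of $L$ in a Picard--Vessiot extension of $\widehat K$, and let $G$ refer to this $Y$.

\emph{Lemma 1.} The group $G$ contains $\diag(e^{u\cdot y})$ for all $y\in\C^p$, and all matrices $\exp(2\pi{\rm i}\theta\epsilon_{ij})$. In particular, $D_i\in\fg$.

\emph{Proof.} The Galois group of $L$ over $\widehat K$ consists of the diagonal matrices $\tau$ such that $\prod\tau_u^{n_u}=1$ for all integers $n_u$ with $f=\prod L_u^{n_u}\in\widehat K$. Each such $\tau$ fixes $H$ and so lies in $G$. For $f\in\widehat K$ the degree of $\partial_if/f$ is negative, which forces $\sum n_uu=0$. The leading term of $f$ is then a rational function proportional to $\prod x_{ij}^{-\theta\sum_un_u\epsilon_{ij}(u)}$, so these exponents are integers. The stated matrices thus satisfy the condition on $\tau$. $\square$

\emph{Lemma 2.} If $v=s_{ij}u\ne u$, some element of $\fg$ has a nonzero entry at $(v,u)$.

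\emph{Proof.} Suppose not. The $K(Y)$--span of $Y\fg Y^{-1}$ is invariant under $G$. Its reduced echelon basis is therefore fixed by $G$, and so it is spanned by rational matrices $B_1,B_2,\ldots$. Because $L$ is diagonal,
\begin{equation}
(H^{-1}B_lH)_{vu}=0,\qquad HD_iH^{-1}\in{\rm span}(B_l).
\label{two}
\end{equation}
We now keep $x_{ij}=t$ finite and separate all other eigenvalues. That is, we substitute $x_k=\lambda\xi_k$ for $k\ne i$ and $x_i=\lambda\xi_j+t$, and expand in $1/\lambda$. Since the $H_m$ are polynomials in the $1/x_{kl}$, the matrix $H$ becomes a power series in $1/\lambda$ whose coefficients are Laurent series in $1/t$. Its constant term $H^0(t)$ arises by dropping all $1/x_{kl}$ other than $1/t$. By row reduction over $K$, we can choose the $B_l$ to have linearly independent limits $B_l^0$ at $\lambda=\infty$, with entries in $\C(\xi,t)$. Both relations~\eqref{two} then hold for $H^0$ and the $B_l^0$.

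Equation~\eqref{H} with an index $k\ne i,j$ gives $[D_k,H^0]=0$. Hence $H^0$ is block diagonal, and $\{u,v\}$ carries a $2\times2$ block $h$. By Eq.~\eqref{two}, the first column of $h$ is an eigenvector of the corresponding block of every $B_l^0$. One of these blocks is not scalar, because their span contains $h\,\diag(u_i,u_j)h^{-1}$. So $h_{vu}/h_{uu}$ is algebraic over $\C(\xi,t)$. As it does not involve $\xi$, it is algebraic over $\C(t)$.

Put $\kappa=(u_i-u_j)/2\ne0$ and $f_\pm=e^{\kappa t}t^{-\theta}(h_{uu}\pm h_{vu})$. Equation~\eqref{H} with the index $i$ gives $f_+'=\kappa f_-$ and
\begin{equation}
f_+''+\frac{2\theta}{t}f_+'=\kappa^2f_+ .
\end{equation}
This is a form of Bessel's equation of index $\theta-1/2$, and we have found a solution with algebraic logarithmic derivative. But Bessel's equation has the Galois group ${\rm SL}_2$, and hence no such solution, unless its index lies in $1/2+\Z$~\cite{Kol68}. This contradicts $\theta\notin\Z$. $\square$

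A generic combination of the $D_i$ has distinct eigenvalues. Any $\fg$--invariant subspace is therefore a coordinate subspace, and Lemma~2 shows that $\fg$ is irreducible. Hence $\fs$ is semisimple, and $\fg$ differs from it at most by the scalars. A Cartan subalgebra containing the $D_i$ is diagonal. We denote its weight on the basis vector $u$ by $\mu_u$, so that $\mu_u(D_i)=u_i$. Every linear relation among the weights implies the same relation among the states.

A sphere contains no three collinear points. Thus every root string of weights has at most two elements, and $\langle\mu_u,\alpha^\vee\rangle\in\{0,\pm1\}$ for every root $\alpha$. Moreover, $\mu_u\mp\alpha$ is a weight exactly if $\langle\mu_u,\alpha^\vee\rangle=\pm1$. The root vector $X_\alpha$ has a nonzero entry at each pair $(u,v)$ with $\mu_u-\mu_v=\alpha$, and nowhere else. We call the number of these pairs the \emph{rank} of $\alpha$.

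We write $u\sim v$ if $\mu_u-\mu_v$ is a root. By Lemma~2, states that differ by a transposition are related in this way. Now let $\alpha=\mu_u-\mu_v$ and $\gamma=\mu_u-\mu_w$ be distinct roots. Then
\begin{equation}
(v-u)\cdot(w-u)\ne0\ \Longrightarrow\ \langle\alpha,\gamma^\vee\rangle\ge1,\quad v\sim w.
\label{angle}
\end{equation}
For if $\langle\mu_v,\gamma^\vee\rangle=1$, then $v+w-u$ is a state, while its squared length exceeds that of $u$ by $2(v-u)\cdot(w-u)\ne0$. So $\langle\mu_v,\gamma^\vee\rangle\le0$. This gives the inequality, which makes $\alpha-\gamma$ a root. In particular, two successive nontrivial transpositions with one common position lead to a related state.

\emph{Lemma 3.} Let $v=s_{ij}u$, where $u_i\ne u_j$ and no entry of $a$ lies between them. Suppose that $\mu_{u'}-\mu_{v'}=\mu_u-\mu_v$. If $r=2$, and either $2\theta\notin\Z$ or one multiplicity equals one, then $u'=u$. If $r\ge3$, then $u'=u$ or $u+v'$ is a constant vector.

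\emph{Proof.} Put $\alpha=\mu_u-\mu_v$. From $u'-v'=u-v$ we get $v'=s_{ij}u'$ and $u'_i-u'_j=u_i-u_j$.

For $r=2$, this means $u'_i=u_i$ and $u'_j=u_j$, which settles the case of multiplicity one. For $k\ne i,j$, conjugation by $\exp(2\pi{\rm i}\theta\epsilon_{ik})\in G$ fixes the Cartan subalgebra and so multiplies $X_\alpha$ by a scalar. On the entry $(u,v)$ this scalar is $e^{2\pi{\rm i}\theta}$ if $u_k=u_j$, and $e^{-2\pi{\rm i}\theta}$ if $u_k=u_i$. The same rule holds for $(u',v')$. If $2\theta\notin\Z$, the two values differ, and so $u'_k=u_k$.

For $r\ge3$, put $y=u'-u$ and $z=u+v'$. Then $y_i=y_j$ and $z_i=z_j$. Call a state $w\ne v$ a \emph{test} if $w\sim u$ and $(w-u)\cdot(v-u)\ne0$. For $\gamma=\mu_u-\mu_w$, Eq.~\eqref{angle} shows that $\langle\mu_{u'},\gamma^\vee\rangle=1$ or $\langle\mu_{v'},\gamma^\vee\rangle=-1$. Thus $u'+(w-u)$ or $v'-(w-u)$ is a state. Comparing lengths gives $y\cdot(w-u)=0$ or $z\cdot(w-u)=0$, respectively. With $\bar y_k=y_k-y_j$ and $\bar z_k=z_k-z_j$, every test therefore satisfies
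\begin{equation}
\sum_{k\ne i,j}(w_k-u_k)\bar y_k=0\quad\text{or}\quad\sum_{k\ne i,j}(w_k-u_k)\bar z_k=0.
\label{test}
\end{equation}
For each $k\ne i,j$, at least one of $s_{ik}u$ and $s_{jk}u$ is a test, so $\bar y_k\bar z_k=0$. On the other hand, $\bar z_k-\bar y_k=2u_k-u_i-u_j\ne0$. Exactly one of $\bar y_k$ and $\bar z_k$ thus vanishes.

Choose $k$ with $u_k\ne u_i,u_j$, and let $l$ be any further position. Write the entries of $u$ at $(i,j,k,l)$ as $(b_1,b_2,b_3,b_4)$. Exchanging the names $i$ and $j$ if necessary, we may assume $b_4\ne b_2$. If $b_4\ne b_3$, we take $w=(b_1,b_3,b_4,b_2)$, which arises from $u$ by two overlapping transpositions. If $b_4=b_3$, we take $w=(b_3,b_3,b_1,b_2)$. The state $\tilde w=(b_2,b_3,b_1,b_3)$ is then related to both $u$ and $w$, and
\[
(u-\tilde w)\cdot(w-\tilde w)=(b_1-b_2)(b_3-b_2)\ne0,
\]
so $w\sim u$ by Eq.~\eqref{angle}. In both cases $w$ is a test that differs from $u$ at $k$ and at $l$. Equation~\eqref{test} now excludes that $\bar y$ vanishes at one of these two positions and $\bar z$ at the other. As $l$ was arbitrary, $y$ or $z$ is a constant vector. A constant $y$ is zero, since its coordinate sum is zero. $\square$

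The transpositions in Lemma~3 connect all states. If their roots all have rank one, the vectors $X_{\pm\alpha}$ are elementary matrices along a connected graph, and they generate $\fsl_N$. By Lemma~3 this happens throughout case~(iii), unless $r\ge3$ and $a$ is symmetric. It also happens for $r=2$ with a multiplicity equal to one, where $N=p$.

In the symmetric case with $r\ge3$, we have $N\ge6$, and the weights are connected by roots of rank at most two. Then $\fs$ is simple. Otherwise $\C^\cO$ would be a tensor product, and a root of one factor would have rank at least the dimension of the other, forcing $N\le4$. The representation is minuscule, and we can consult the list of these~\cite{Bou}. The rank of a root is $\binom{q-2}{k-1}$ in the $k$th exterior power for $\fsl_q$. It is $2^{q-3}$ in the half--spin representations of $\fso_{2q}$, and $6$ and $12$ for $E_6$ and $E_7$. The spin representation of $\fso_{2q+1}$ is connected only through short roots, of rank $2^{q-1}$. Allowing for $\fsl_4\cong\fso_6$ and triality, only the defining representations of $\fsl_N$, $\fsp_N$ and $\fso_N$ remain. Finally, $N=6$ means $p=3$. Antipodal states then differ by a transposition and hence by a root, which excludes $\fso_6$.

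We turn to case~(ii). A common shift of the $a_j$ multiplies all solutions by a scalar exponential, so we may take the two values to be $c>0$ and $0$. A state is then the set $S$ of the $m$ positions that carry $c$. We use integral solutions of the type found in Refs.~\cite{SV,FMTV}. With $\omega(z)=e^{cz}\prod_j(z-x_j)^{-\theta}$, put
\begin{equation}
\chi_S=\int\prod_{k<l}(z_k-z_l)^\beta\sum_\pi\prod_{k=1}^m\frac{\omega(z_k)\,dz_k}{z_k-x_{\pi(k)}}\,.
\label{int}
\end{equation}
Here $\pi$ runs over the bijections from $\{1,\ldots,m\}$ to $S$. We take the $x_j$ to have distinct imaginary parts. The contour of $z_k$ comes horizontally from $-\infty$, encircles $x_k$ and returns.

The vector $\chi$ solves Eq.~\eqref{KZ}. For $i\notin S$, this follows from $\partial_i\omega=\theta\omega/(z-x_i)$ and partial fractions. For $i\in S$, we replace $\partial_i$ by $\partial_i+\partial/\partial z_k$ in the term with $\pi(k)=i$, which does not change the integral. The term is thereby multiplied by
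\[
c-\sum_{j\ne i}\frac{\theta}{z_k-x_j}+\sum_{l\ne k}\left(\frac{\theta}{z_l-x_i}+\frac{2\theta}{z_k-z_l}\right).
\]
By partial fractions, the constant and the summands with $j\notin S$ give the right--hand side of Eq.~\eqref{KZ}. The others cancel in the sum over $\pi$, because for $j=\pi(l)$ the expression
\[
\frac{(z_l-x_i)^{-1}-(z_k-x_j)^{-1}+2(z_k-z_l)^{-1}}{(z_k-x_i)(z_l-x_j)}
\]
is odd under $z_k\leftrightarrow z_l$. Furthermore, $\chi\ne0$. To see this, scale $x$ to infinity and take $S=\{1,\ldots,m\}$. The term $\pi={\rm id}$ dominates, and its coefficient contains the nonzero Hankel integral $\int e^{c\zeta}\zeta^{-\theta-1}d\zeta=2\pi{\rm i}\,c^\theta/\Gamma(\theta+1)$ to the power $m$.

Since $\beta$ is a positive integer, $\chi_S$ is a polynomial over $K$ in the single integrals $\int z^q\omega\,dz$ and $\int\omega\,dz/(z-x_i)$. Integration by parts reduces the former to the latter, and the latter solve the system with $m=1$, of rank $p$. Let $K_1$ be the field generated by a fundamental matrix of that system. The solutions of the system for $m$ that have entries in $K_1$ form a nonzero $G$--invariant subspace. By irreducibility, all solutions have entries in $K_1$. Thus $G$ is a quotient of the group for $m=1$, whose semisimple part we found to be $\fsl_p$. As $\fs\ne0$, we obtain $\fs\cong\fsl_p$. This proves Theorem~2.

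The upper bounds in Theorem~1 are now immediate. The ratios of the components of one solution obey Riccati equations, so they generate a differential field of transcendence degree at most $N-1$. Adjoining one component adds at most one. Hence $d(\Phi_\beta)\le N-1$. In case~(ii), we adjoin in the same way the $p$ solutions that generate $K_1$, and get $d(\Phi_\beta)\le p-1$.

For the lower bounds, let $\delta$ be the least codimension of a proper subalgebra of $\fs$. It equals $N-1$ for $\fsl_N$ and $\fsp_N$, and $N-2$ for $\fso_N$ with $N>6$~\cite{Dyn}. For $\fsl_p$ it is $p-1$. We must show that no chain with $d<\delta$ reaches $\Phi_\beta$.

We restrict the chain to a product of disjoint discs $\Omega_1\times\cdots\times\Omega_p$ and now take $Y$ analytic there. The ratios of the entries of $Y$ generate a differential field whose Galois group is the image of $G$ in ${\rm PGL}_N$. Its Lie algebra is $\fs$. Let $\eta$ be a transcendence basis of this field over $K$, so that $\eta$ has $\dim\fs$ elements. We give each $x_i$ independent copies $x_i^{(1)},\ldots,x_i^{(q)}\in\Omega_i$. Choosing one copy of each variable defines a grid of $q^p$ points, and every function of $x$ has one copy at each point. For a differential field $F\supset K$, let $F^{[q]}$ be generated by all copies of its elements. It is a differential field in the $pq$ variables.

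We call $F$ \emph{free} if, for every $q$, all copies of $\eta$ together are algebraically independent over $F^{[q]}$. Equivalently, the Galois group of all copies of $Y$ over $F^{[q]}$ has an image in $({\rm PGL}_N)^{q^p}$ whose Lie algebra is the full sum of $q^p$ copies of $\fs$.

First, $K$ is free. The Lie algebra in question projects onto each summand. Given two grid points, some variable $x_i^{(k)}$ occurs in the first and not in the second. The proof of Lemma~1 applies unchanged in $pq$ variables. With $y$ supported on this one variable, it gives an element that acts as the nonscalar matrix $D_i$ at the first point and as zero at the second. Since $\fs$ is simple, the projection to each pair of summands is onto. By the Goursat--Ribet lemma, a subalgebra of a sum of simple Lie algebras with this property is the whole sum~\cite{Katz}.

Second, a step~(a) with $d<\delta$ preserves freeness. We pass from $F^{[q]}$ to $F'^{[q]}$ by adjoining one copy of $F'$ at a time. Each time, the transcendence degree of the copies of $\eta$ falls by at most $d$. The new Lie algebra therefore meets each summand $\fs$ in a subalgebra of codimension less than $\delta$, and so contains it.

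Third, a step~(b) preserves freeness. Suppose that $F$ is free and $F'$ is not. For some $q$, the copies of $\eta$ then satisfy a polynomial relation whose coefficients involve $F^{[q]}$ and the copies of finitely many new functions $f_1,\ldots,f_M$. These are independent of one variable. A grid of side $q\nu$ splits into $\nu^p$ disjoint grids of side $q$, each of which carries a copy of the relation. Adjoining the copies of the $f_l$ therefore lowers the transcendence degree of the copies of $\eta$ by at least $\nu^p$. But the $f_l$ have at most $M(q\nu)^{p-1}$ distinct copies. This is a contradiction for $\nu>Mq^{p-1}$.

Consequently, the last field $F$ of the chain is free. The map $\psi\mapsto\sum_u\psi_u$ on the solution space commutes with $G$ and is nonzero, so it is injective by irreducibility. If $\Phi_\beta$ were in $F$, the Galois group over $F$ would thus fix the solution in Eq.~\eqref{sum}. By freeness with $q=1$, the line through this solution would be invariant under $\fs$, contradicting irreducibility. This proves Theorem~1.

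We finally consider formulae with definite integrals
\begin{equation}
I=\int e^{f}\prod_lg_l^{s_l}\,dz_1\cdots dz_k ,
\label{euler}
\end{equation}
where $f$ and the $g_l$ are polynomials in $z$ with coefficients in a field $F$ of the chain, and $s_l\in\C$. We put $g=\prod_lg_l$ and $\Delta=\deg f+\deg g$. Let $\mathcal M$ be the set of multiples of the integrand by elements of $F[z,1/g]$. We assume that all members of $\mathcal M$ can be integrated over the contour, differentiated under the integral and integrated by parts without boundary terms.

\emph{Corollary.} Adjoining $I$ and its derivatives is a step~(a) with $d=\Delta^k$. Hence any formula for $\Phi_\beta$ built from such integrals, steps~(b) and steps~(a) of order below $d(\Phi_\beta)$ must contain an integral with $\Delta^k\ge d(\Phi_\beta)$.

\emph{Proof.} We count as in Ref.~\cite{Lip}. Take $R_1,\ldots,R_M\in\mathcal M$ with $M>\Delta^k$. Each $z$--derivative adds one factor $g$ to the denominator and at most $\Delta$ to the degree of the numerator. The derivatives $\partial_z^\rho R_l$ with $|\rho|\le q$ thus lie in an $F$--space of dimension asymptotic to $(q\Delta)^k/k!$. Their number is asymptotic to $Mq^k/k!$. For large $q$ there is therefore a nontrivial relation $\sum c_{\rho l}\partial_z^\rho R_l=0$. Choose $\rho_0$ of least total degree among the $\rho$ that occur, multiply by $z^{\rho_0}$ and integrate by parts. This leaves the nontrivial relation $\sum_lc_{\rho_0l}\int R_l=0$. So the integrals of $\mathcal M$ span an $F$--space of dimension at most $\Delta^k$, and this space is closed under the $\partial_i$. $\square$

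For a real ensemble with $p\ge3$ distinct population eigenvalues, the corollary requires
\begin{equation}
k\ge\frac{\log(p!-2)}{\log\Delta}\,.
\end{equation}
If $\Delta$ grows polynomially with $p$, as it does for the integrands of Ref.~\cite{RKG}, the number of integrations must grow at least linearly.

To summarize, the obstacle met in the theory of real Wishart correlation matrices is the size of a differential Galois group. For a population spectrum with three or more distinct values, and not symmetric, this group contains all of ${\rm SL}_N$. The joint density is then as hard to obtain as the solution of a general linear system of rank $N$. No determinant or Pfaffian in kernels of fewer than $p$ eigenvalues can represent it, whatever the kernels are. Spectra with two distinct values are the only ones for which the real case collapses to a smaller system, of rank $p$. For symmetric spectra we have fixed the order only to within one. Our results do not restrict infinite series, approximations or quantities in which eigenvalues have been integrated out. Exact formulae for such quantities, like the one of Ref.~\cite{RKG}, remain possible, but they cannot be derived from a closed form for $\Phi_1$.

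\begin{thebibliography}{99}
\bibitem{Mui} R.~J.~Muirhead, \emph{Aspects of Multivariate Statistical Theory} (Wiley, 1982).
\bibitem{HC} Harish-Chandra, Amer. J. Math. \textbf{79}, 87 (1957).
\bibitem{IZ} C.~Itzykson and J.-B.~Zuber, J. Math. Phys. \textbf{21}, 411 (1980).
\bibitem{CV} O.~A.~Chalykh and A.~P.~Veselov, Commun. Math. Phys. \textbf{126}, 597 (1990).
\bibitem{BH} E.~Br\'ezin and S.~Hikami, Commun. Math. Phys. \textbf{235}, 125 (2003).
\bibitem{James} A.~T.~James, Ann. Math. Statist. \textbf{31}, 151 (1960).
\bibitem{GK} T.~Guhr and H.~Kohler, J. Math. Phys. \textbf{43}, 2707 (2002).
\bibitem{Mo} M.~Y.~Mo, \emph{The rank 1 real Wishart spiked model}, arXiv:1101.5144.
\bibitem{Wang} D.~Wang, Random Matrices Theory Appl. \textbf{1}, 1150002 (2012).
\bibitem{For} P.~J.~Forrester, Random Matrices Theory Appl. \textbf{2}, 1350011 (2013).
\bibitem{RKG} C.~Recher, M.~Kieburg and T.~Guhr, \emph{On the eigenvalue density of real and complex Wishart correlation matrices}, arXiv:1006.0812.
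\bibitem{BBP} J.~Baik, G.~Ben~Arous and S.~P\'ech\'e, Ann. Probab. \textbf{33}, 1643 (2005).
\bibitem{Res} \emph{Resurgence of Itzykson--Zuber integrals beyond the unitary group: Stokes constants from Dunkl kernels}, arXiv:2612.20536.
\bibitem{BEG} A.~Braverman, P.~Etingof and D.~Gaitsgory, Transform. Groups \textbf{2}, 31 (1997).
\bibitem{Sin} M.~F.~Singer, Amer. J. Math. \textbf{107}, 663 (1985).
\bibitem{NvdP} K.~A.~Nguyen and M.~van~der~Put, arXiv:0810.4039.
\bibitem{Nis} K.~Nishioka, Nagoya Math. J. \textbf{109}, 63 (1988).
\bibitem{KS} P.~Kumbhakar and V.~R.~Srinivasan, arXiv:2507.16435.
\bibitem{vdPS} M.~van~der~Put and M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations} (Springer, 2003), in particular Chap.~1 and App.~D.
\bibitem{Katz} N.~M.~Katz, \emph{Exponential Sums and Differential Equations} (Princeton University Press, 1990).
\bibitem{Ost} A.~Ostrowski, Math. Z. \textbf{8}, 241 (1920).
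\bibitem{Opd} E.~M.~Opdam, Compositio Math. \textbf{85}, 333 (1993).
\bibitem{dJ} M.~de~Jeu, Trans. Amer. Math. Soc. \textbf{358}, 4225 (2006).
\bibitem{Kol73} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups} (Academic Press, 1973).
\bibitem{Kol68} E.~R.~Kolchin, Amer. J. Math. \textbf{90}, 1151 (1968), Appendix.
\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chap.~VIII, \S7.3.
\bibitem{SV} V.~V.~Schechtman and A.~N.~Varchenko, Invent. Math. \textbf{106}, 139 (1991).
\bibitem{FMTV} G.~Felder, Y.~Markov, V.~Tarasov and A.~Varchenko, Math. Phys. Anal. Geom. \textbf{3}, 139 (2000).
\bibitem{Dyn} E.~B.~Dynkin, Amer. Math. Soc. Transl. (2) \textbf{6}, 245 (1957).
\bibitem{Lip} L.~Lipshitz, J. Algebra \textbf{113}, 373 (1988).
\end{thebibliography}

\end{document}
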